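\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\df}{\colon}
\newcommand{\ov}{\overline}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Pin}{P_{k,\mathrm{in}}}
\newcommand{\Pout}{P_{k,\mathrm{out}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Tr}{\operatorname{Tr}}
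\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Cok}}

\begin{document}


\title[$E$-symmetric algebras: a short proof]
{A short proof of the characterization of $E$-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski, Hartung and Schr\"oer characterized $E$-symmetric algebras by a
condition on simple modules, by a duality of Calabi-Yau type, and by the
existence of a generalized hyperpotential.
We give a short proof of their theorem from textbook homological algebra and
Auslander-Reiten theory.
The generalized hyperpotential is read off from a projective presentation of the
radical, and the other two characterizations need neither a quiver nor relations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main result}\label{sec:intro}
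%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an arbitrary field $K$ and a finite-dimensional $K$-algebra $A$ with Jacobson
radical $J$.
Modules are finite-dimensional left modules unless we say otherwise, and $\md(A)$
is their category.
Whenever we write $A = KQ/I$, the quiver $Q$ is finite and the ideal $I$ is
admissible.

\subsection{$E$-symmetry}
Write $\tau$ and $\tau^-$ for the Auslander-Reiten translations.
The two \emph{$E$-invariants} of a module $M$ are
$$
E(M) := \dim \Hom_A(M,\tau M)
\text{\quad and \quad}
E^-(M) := \dim \Hom_A(\tau^- M,M).
$$
Bobi\'nski and Schr\"oer \cite{BS26} call $A$ \emph{$E$-symmetric} if these
numbers agree for every $M$.
Finite-dimensional Jacobian algebras have this property.
This goes back to Derksen--Weyman--Zelevinsky \cite{DWZ10}, and it was extended in
\cite{GHLS26} to Ladkani's hyperpotentials \cite{L14}.

\subsection{Generalized hyperpotentials}\label{subsec:hyper}
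Suppose that $A = KQ/I$, and let $\m \subseteq KQ$ be the ideal generated by the
arrows.
An arrow $a$ goes from $s(a)$ to $t(a)$, and $a = e_{t(a)}ae_{s(a)}$.
Every $x \in \m$ has unique expansions
$$
x = \sum_{a \in Q_1} a\,l_a(x) = \sum_{b \in Q_1} r_b(x)\,b
$$
with $l_a(x) \in e_{s(a)}KQ$ and $r_b(x) \in KQe_{t(b)}$.
For a vertex $k$, put
$$
\Pin := \bigoplus_{t(a)=k} Ae_{s(a)}
\text{\quad and \quad}
\Pout := \bigoplus_{s(b)=k} Ae_{t(b)}.
$$
Any family
\begin{equation}\label{eq:W}
W = (\rho_a)_{a \in Q_1} \text{\quad with \quad} \rho_a \in e_{s(a)}Ie_{t(a)}
\end{equation}
gives two homomorphisms $\scL_k,\scR_k\df \Pin \to \Pout$, namely
$$
\scL_k((x_a)_a) := \Big(\sum_a x_a\,\ov{l_a(\rho_b)}\Big)_b,
\qquad
\scR_k((x_a)_a) := \Big(\sum_a x_a\,\ov{r_b(\rho_a)}\Big)_b,
$$
where bars denote residue classes in $A$.
Call two homomorphisms $f,g\df X \to Y$ \emph{equivalent} if $g = h_Y^{-1}fh_X$
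for some automorphisms $h_X$ of $X$ and $h_Y$ of $Y$.

\begin{Def}[{\cite[Definitions~1.1 and 1.2]{BHS26}}]
A family $W$ as in \eqref{eq:W}, together with an integer $N \ge 2$ satisfying
$\m^N \subseteq I$, is a \emph{generalized hyperpotential} provided that
\begin{itemize}\itemsep2mm
\item[(h1)] $W$ and $\m^{N+1}$ together generate the ideal $I$;
\item[(h2)] $\scL_k$ and $\scR_k$ are equivalent for every vertex $k$.
\end{itemize}
An algebra which admits one is \emph{generalized Jacobian}.
\end{Def}

\subsection{Main result}
The algebra $A$ is \emph{$1$-Iwanaga-Gorenstein} when both $\pdim D(A_A)$ and
$\idim {}_AA$ are at most $1$.
For such an algebra, the Gorenstein-projective modules are those which embed into
a projective module. They form the full subcategory $\GP(A)$ of $\md(A)$.

Our aim is a short proof of the following theorem.

\begin{Thm}[{Bobi\'nski--Hartung--Schr\"oer \cite[Theorem~1.9]{BHS26}}]
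\label{thm:main}
For $A = KQ/I$, these four conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $A$ is $E$-symmetric;
\item[(ii)] $\tau\Omega S \cong \Omega^{-1}S$ in $\ov{\md}(A)$ for all simple
modules $S$;
\item[(iii)] $A$ is $1$-Iwanaga-Gorenstein, and $\Ext^1_A(-,S)$ and
$D\Ext^2_A(S,-)$ are isomorphic functors on $\GP(A)$ for all simple modules $S$;
\item[(iv)] $A$ is generalized Jacobian.
\end{itemize}
\end{Thm}

We compare each condition directly with (ii).
Condition (i) holds exactly when
$$
\dim\Hom_A(M,\Omega^{-1}S) - \dim\Hom_A(\Omega S,M)
$$
depends only on the composition factors of $M$, and evaluating this on almost
split sequences gives (ii).
Condition (iii) becomes (ii) after composing both functors with $\Omega$.
These two arguments work for every finite-dimensional algebra, whether or not it
has the form $KQ/I$.

The main observation is that (iv) is just (ii) written in coordinates.
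Indeed, (ii) says that the left module $Je_k$ has a presentation matrix whose
transpose presents the right module $e_kJ$.
Multiplying this matrix by the arrows starting in $k$ yields the $\rho_a$ with
$t(a) = k$.

\noindent{\bf Example}:
We apply this recipe to the first example after \cite[Theorem~1.9]{BHS26}, the
quiver
$$
\xymatrix@C=4mm@R=6mm{
& 2 \ar[dr]^b \\
1 \ar[ur]^a && 3 \ar[ll]^c && 4 \ar[ll]^d
}
$$
with relations $ba$, $cb$ and $ac$.
Right multiplication by $a$ is a minimal presentation $Ae_2 \to Ae_1$ of $Je_3$.
Its transpose presents the summand $bA$ of $e_3J = bA \oplus dA$.
The other summand $dA \cong e_4A$ is projective, so the matrix we need is
$(a,0)\df Ae_2 \oplus Ae_4 \to Ae_1$.
Multiplying by $c$ gives $\rho_b = ac$ and $\rho_d = 0$.

\begin{Rem}
The proof in \cite{BHS26} first translates $E$-symmetry into an equality of ranks
in two standard complexes, by means of $g$-vectors and
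\cite[Theorem~1.1]{GHLS26}.
Both (ii) and (h2) are then extracted with Auslander's Hom criterion for
isomorphism.
Relations are matched with arrows by a count based on Bongartz's formula for
$\Ext^2$ between simple modules, and the Gorenstein property is imported from
\cite[Theorem~1.7]{BS25}.
The proof below invokes none of these four results.
It has no standard complexes, no ranks and no count of relations, and the
Gorenstein property takes a few lines (Lemma~\ref{lem:IG}).
\end{Rem}

\begin{Rem}\label{rem:credit}
Several ideas are borrowed.
From \cite[Lemma~3.9]{BHS26} we keep the trick of adding a simple summand to $M$.
From the proof of \cite[Theorem~4.1]{BHS26} we keep the use of the two Hom spaces
displayed above together with \eqref{eq:AR85}, and the Yoneda argument for
(iii) $\implies$ (ii). We observe that the latter can be reversed.
Counting direct summands with almost split sequences, as in
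Lemma~\ref{lem:recognize}, goes back to Benson--Parker \cite{BP84} and Auslander
\cite{A84}.
Lemma~\ref{lem:relations} is a version of a result of
Buan--Iyama--Reiten--Smith \cite[Proposition~3.3]{BIRS11}; see also
\cite[Remark~1.7]{BHS26}.
Matrices presenting both $Je_k$ and $e_kJ$ occur in \cite[Section~4]{BIRS11} as
the middle maps of weak $2$-almost split sequences.
Apart from the standard facts in Section~\ref{sec:known}, everything we use is
proved here.
\end{Rem}

\subsection{Conventions}
We write $\hom_A$ and $\ext^1_A$ for the dimensions of $\Hom_A$ and $\Ext^1_A$,
and we set $D := \Hom_K(-,K)$ and $(-)^* := \Hom_A(-,A)$.
For a module $M$, let $\Omega M$ be the kernel of a projective cover $P_M \to M$,
let $\Omega^{-1}M$ be the cokernel of an injective envelope $M \to I_M$, and let
$M^\sss$ be the direct sum of the composition factors of $M$, with multiplicities.
Underlining (resp.\ overlining) a category or a Hom space means factoring out the
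maps which pass through a projective (resp.\ injective) module.

\subsection{Organization of the article}
Section~\ref{sec:known} lists the standard facts we need.
The equivalence of condition (ii) in Theorem~\ref{thm:main} with (i), (iii) and
(iv) is shown in Section~\ref{sec:E} (= Theorem~\ref{thm:E}),
Section~\ref{sec:CY} (= Theorem~\ref{thm:CY}) and
Section~\ref{sec:Jac} (= Theorem~\ref{thm:Jac}), respectively.
These three sections are independent of each other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Presentations, translations and Gorenstein-projective modules}
\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A general reference for the first two subsections is
\cite[Chapters~I, IV and V]{ARS97}.

\subsection{Projective presentations}
If $g\df P_1 \to P_0$ is a minimal projective presentation of $X$, then
$\Tr X := \Coker(g^*)$ has no non-zero projective summand, and $\tau X = D\Tr X$.
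An arbitrary map $f$ between projective modules is isomorphic to the direct sum of
a minimal presentation of $\Coker(f)$, an identity map $P \to P$ and a map
$P' \to 0$.
By the Krull-Remak-Schmidt Theorem, $P$ and $P'$ are determined by the source,
the target and the cokernel of $f$.
So for left modules, and likewise for right modules, we have:
\begin{itemize}\itemsep2mm
\item[(P1)] $\Coker(f^*)$ is the direct sum of $\Tr\Coker(f)$ and a projective
module;
\item[(P2)] two maps between the same projective modules are equivalent if and
only if their cokernels are isomorphic.
\end{itemize}

\subsection{Auslander-Reiten translation}
Two modules are isomorphic in $\ov{\md}(A)$ if and only if every indecomposable
non-injective module is a summand of both with the same multiplicity.
Every such indecomposable is the first term of an almost split sequence.
The functor $\tau\df \underline{\md}(A) \to \ov{\md}(A)$ is an equivalence with
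quasi-inverse $\tau^-$, and the Auslander-Reiten formulas are functorial
isomorphisms
\begin{equation}\label{eq:AR}
D\Ext^1_A(X,Y) \cong \ov{\Hom}_A(Y,\tau X) \cong \underline{\Hom}_A(\tau^-Y,X).
\end{equation}
We also need the following form of \cite[Theorem~1.4]{AR85}:
\begin{equation}\label{eq:AR85}
\hom_A(M,\tau X) - \hom_A(X,M) = \ext^1_A(X,M^\sss) - \hom_A(X,M^\sss).
\end{equation}
To see it, take a minimal projective presentation $P_1 \to P_0$ of $X$.
As $D\Hom_A(M,DP_i^*) \cong \Hom_A(P_i,M)$, the definition of $\tau$ gives an
exact sequence
$$
0 \to \Hom_A(X,M) \to \Hom_A(P_0,M) \to \Hom_A(P_1,M) \to D\Hom_A(M,\tau X) \to 0.
$$
Now $\hom_A(P_i,M) = \hom_A(P_i,M^\sss) = \dim\Ext^i_A(X,M^\sss)$ for $i = 0,1$,
where the second equality holds by minimality.

\subsection{Gorenstein-projective modules}\label{subsec:GP}
If $A$ is $1$-Iwanaga-Gorenstein, then $\GP(A)$ is a Frobenius category with the
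projective modules as its projective objects \cite[Chapter~4]{B21}.
Consequently $\Omega$ is an autoequivalence of $\underline{\GP}(A)$, see
\cite[Section~I.2]{H88}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of $E$-symmetry via composition factors}\label{sec:E}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The difference of the $E$-invariants}
For a semisimple module $T$ and any module $M$, set
$$
d(T,M) := \hom_A(M,\Omega^{-1}T) - \hom_A(\Omega T,M).
$$
This is additive on direct sums in each variable.

\begin{Lem}\label{lem:difference}
We have $E(M) - E^-(M) = d(M^\sss,M)$ for every $M$, and $d(T,T) = 0$ for every
semisimple $T$.
\end{Lem}

\begin{proof}
Let $T := M^\sss$. In the exact sequence
$$
0 \to \Hom_A(M,T) \to \Hom_A(M,I_T) \to \Hom_A(M,\Omega^{-1}T)
\to \Ext^1_A(M,T) \to 0,
$$
the space $\Hom_A(M,I_T)$ has dimension $\hom_A(T,I_T) = \hom_A(T,T)$.
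Hence \eqref{eq:AR85} for $X = M$ gives the first of the equations
\begin{align*}
E(M) &= \hom_A(M,M) - \hom_A(T,T) + \hom_A(M,\Omega^{-1}T),
\\
E^-(M) &= \hom_A(M,M) - \hom_A(T,T) + \hom_A(\Omega T,M).
\end{align*}
The second is the first for the $A^{\rm op}$-module $DM$.
Subtracting them proves the first claim.
For $X = M = T$, formula \eqref{eq:AR85} reads $E(T) = \ext^1_A(T,T)$, and dually
$E^-(T) = \ext^1_A(T,T)$. So $d(T,T) = 0$.
\end{proof}

\subsection{Recognizing Auslander-Reiten translates}
Call an integer-valued function on modules \emph{numerical} if its value at $M$
depends only on the isomorphism class of $M^\sss$.

\begin{Lem}\label{lem:recognize}
For modules $X$ and $Y$, the function $\hom_A(-,Y) - \hom_A(X,-)$ is numerical if
and only if $\tau X \cong Y$ in $\ov{\md}(A)$.
\end{Lem}

\begin{proof}
By \eqref{eq:AR85}, the given function is numerical if and only if
$$
\varphi := \hom_A(-,Y) - \hom_A(-,\tau X)
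$$
is numerical.
This is the case when $Y$ and $\tau X$ differ only by injective summands, because
$\Hom_A(-,U)$ is exact for injective $U$.

Conversely, suppose that $\varphi$ is numerical.
Let $Z$ be indecomposable and non-injective, and let $0 \to Z \to B \to C \to 0$
be almost split.
For every module $U$, we have
$$
\hom_A(Z \oplus C,U) - \hom_A(B,U)
= \dim\Coker\big(\Hom_A(B,U) \to \Hom_A(Z,U)\big).
$$
By the definition of an almost split sequence, this is a number $c > 0$ for
$U = Z$, and it is $0$ for indecomposable $U \not\cong Z$.
In general it is therefore $c\,\mu(U)$, where $\mu(U)$ is the multiplicity of $Z$
as a summand of $U$.
Since $Z \oplus C$ and $B$ have the same composition factors, we obtain
$$
0 = \varphi(Z \oplus C) - \varphi(B) = c\,\big(\mu(Y) - \mu(\tau X)\big).
$$
As $Z$ was arbitrary, $\tau X \cong Y$ in $\ov{\md}(A)$.
\end{proof}

\subsection{$E$-symmetry and simple modules}

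\begin{Thm}\label{thm:E}
For any finite-dimensional algebra $A$, these conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $A$ is $E$-symmetric;
\item[(ii)] $d(S,-)$ is numerical for all simple modules $S$;
\item[(iii)] $\tau\Omega S \cong \Omega^{-1}S$ in $\ov{\md}(A)$ for all simple
modules $S$.
\end{itemize}
\end{Thm}

\begin{proof}
(i) $\implies$ (ii):
Lemma~\ref{lem:difference}, applied to $M \oplus S$, $M$ and $S$, gives
$$
0 = d(M^\sss \oplus S,M \oplus S) - d(M^\sss,M) - d(S,S) = d(S,M) + d(M^\sss,S).
$$
So $d(S,M)$ depends only on $M^\sss$.

(ii) $\implies$ (i):
By additivity, $d(T,-)$ is numerical for every semisimple $T$.
Lemma~\ref{lem:difference} now yields
$E(M) - E^-(M) = d(M^\sss,M) = d(M^\sss,M^\sss) = 0$.

(ii) $\iff$ (iii):
Take $X = \Omega S$ and $Y = \Omega^{-1}S$ in Lemma~\ref{lem:recognize}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple modules and the Calabi-Yau condition}\label{sec:CY}
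%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Applying the equivalence $\tau^-$ turns condition (ii) of Theorem~\ref{thm:main}
into
\begin{equation}\label{eq:simple}
\Omega S \cong \tau^-\Omega^{-1}S \text{ in $\underline{\md}(A)$ for all simple
modules $S$.}
\end{equation}

\begin{Lem}\label{lem:IG}
If \eqref{eq:simple} holds, then $A$ is $1$-Iwanaga-Gorenstein.
\end{Lem}

\begin{proof}
For simple $S$, dimension shifting, \eqref{eq:AR} and the hypothesis give
\begin{align*}
D\Ext^2_A(DA,S) &\cong D\Ext^1_A(DA,\Omega^{-1}S)
\cong \underline{\Hom}_A(\Omega S,DA),
\\
D\Ext^2_A(S,A) &\cong D\Ext^1_A(\Omega S,A)
\cong \ov{\Hom}_A(A,\Omega^{-1}S).
\end{align*}
Both spaces on the right vanish, since every map $\Omega S \to DA$ extends to
$P_S$, and every map $A \to \Omega^{-1}S$ lifts to $I_S$.
Hence $\pdim DA \le 1$ and $\idim A \le 1$.
\end{proof}

\begin{Thm}\label{thm:CY}
For any finite-dimensional algebra $A$, conditions {\rm (ii)} and {\rm (iii)} of
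Theorem~\ref{thm:main} are equivalent.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:IG}, we may assume that $A$ is $1$-Iwanaga-Gorenstein.
Fix a simple module $S$. The covariant functors
$$
F := D\Ext^1_A(-,S) \text{\quad and \quad}
G := \Ext^2_A(S,-) \cong \Ext^1_A(\Omega S,-)
$$
vanish on projective modules. We may thus regard them as functors on
$\underline{\GP}(A)$, and (iii) asks that $F \cong G$.
The functor $\Omega\df \underline{\md}(A) \to \underline{\GP}(A)$ restricts to an
autoequivalence of $\underline{\GP}(A)$ by Section~\ref{subsec:GP}.
So $F \cong G$ if and only if $F\Omega \cong G\Omega$ on $\underline{\md}(A)$.

The connecting maps for $0 \to \Omega X \to P_X \to X \to 0$, together with
\eqref{eq:AR} and $\Ext^1_A(\Omega S,P_X) = 0$, give isomorphisms
\begin{align*}
F(\Omega X) &\cong D\Ext^2_A(X,S) \cong D\Ext^1_A(X,\Omega^{-1}S)
\cong \underline{\Hom}_A(\tau^-\Omega^{-1}S,X),
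\\
G(\Omega X) &\cong \Coker\big(\Hom_A(\Omega S,P_X) \to \Hom_A(\Omega S,X)\big)
= \underline{\Hom}_A(\Omega S,X),
\end{align*}
all natural in $X$.
By the Yoneda Lemma, $F\Omega \cong G\Omega$ if and only if
$\Omega S \cong \tau^-\Omega^{-1}S$ in $\underline{\md}(A)$.
Requiring this for all $S$ is \eqref{eq:simple}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transposes and generalized Jacobian algebras}\label{sec:Jac}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A = KQ/I$, and $N \ge 2$ is any integer with $\m^N \subseteq I$.

\subsection{Relations and presentations of the radical}
By the uniqueness of the expansions in Section~\ref{subsec:hyper}, the maps
$x \mapsto (\ov{r_b(x)})_b$ and $x \mapsto (\ov{l_a(x)})_a$ induce isomorphisms
$$
\m e_k/I\m e_k \cong \Pout
\text{\quad and \quad}
e_k\m/e_k\m I \cong \bigoplus_{t(a)=k} e_{s(a)}A = \Pin^*
$$
of left and right $A$-modules, respectively.
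Treating them as identifications, we get exact sequences
\begin{equation}\label{eq:covers}
\begin{gathered}
0 \to Ie_k/I\m e_k \to \Pout \to Je_k \to 0,
\\
0 \to e_kI/e_k\m I \to \Pin^* \to e_kJ \to 0.
\end{gathered}
\end{equation}
Both surjections are projective covers, because $I \subseteq \m^2$.

Let $W$ be a family as in \eqref{eq:W}.
Under our identifications, $\scR_k\df \Pin \to \Pout$ sends the generator
$e_{s(a)}$ of the summand indexed by $a$ to the class of $\rho_a \in Ie_k$.
Likewise, $\scL_k^*\df \Pout^* \to \Pin^*$ sends the generator $e_{t(b)}$ of the
summand indexed by $b$ to the class of $\rho_b \in e_kI$.

\begin{Lem}\label{lem:relations}
For a family $W$ as in \eqref{eq:W}, these conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $W$ satisfies {\rm (h1)};
\item[(ii)] $\Ima(\scR_k) = Ie_k/I\m e_k$ for all $k$;
\item[(iii)] $\Ima(\scL_k^*) = e_kI/e_k\m I$ for all $k$.
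\end{itemize}
If they hold, then $\Coker(\scR_k) \cong Je_k$ and $\Coker(\scL_k^*) \cong e_kJ$.
\end{Lem}

\begin{proof}
The three conditions say that $W$ generates the bimodule $I/\m^{N+1}$, the left
module $I/I\m$ and the right module $I/\m I$, respectively.
In each case $\m$ acts nilpotently, and factoring out its action leaves
$I/(\m I + I\m)$. (In the first case, use $\m^{N+1} \subseteq \m I$.)
The $K$-span of $W$ in this quotient is already a subbimodule, since
$\rho_a = e_{s(a)}\rho_ae_{t(a)}$.
By Nakayama's Lemma, each of the three conditions therefore says that $W$ spans
$I/(\m I + I\m)$ over $K$.
The last claim follows from \eqref{eq:covers}.
\end{proof}

\subsection{From transposes to generalized hyperpotentials}
We have $\Omega S = Je_k$ and $\Omega^{-1}S \cong D(e_kJ)$ for $S = Ae_k/Je_k$.
Since $\tau = D\Tr$, and since transposes have no non-zero projective summands,
condition (i) below is a restatement of Theorem~\ref{thm:main}(ii).

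\begin{Thm}\label{thm:Jac}
For $A = KQ/I$, these conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] for every vertex $k$ there is a projective module $P$ with
$$
e_kJ \cong \Tr(Je_k) \oplus P^*;
$$
\item[(ii)] $A$ is generalized Jacobian.
\end{itemize}
\end{Thm}

\begin{proof}
(ii) $\implies$ (i):
By (h1), (h2) and Lemma~\ref{lem:relations}, we have
$$
\Coker(\scR_k) \cong Je_k
\text{\quad and \quad}
\Coker(\scR_k^*) \cong \Coker(\scL_k^*) \cong e_kJ.
$$
Now apply (P1) to $\scR_k$.

(i) $\implies$ (ii):
Fix $k$. A projective cover of $Ie_k/I\m e_k$ gives, by \eqref{eq:covers}, a
minimal projective presentation $g\df P_1 \to \Pout$ of $Je_k$.
With $P$ as in (i), the map $f_k := (g,0)\df P_1 \oplus P \to \Pout$ satisfies
$$
\Ima(f_k) = Ie_k/I\m e_k
\text{\quad and \quad}
\Coker(f_k^*) \cong \Tr(Je_k) \oplus P^* \cong e_kJ.
$$
The matrix of $f_k$ has its entries in $J$, so the image of $f_k^*$ lies in the
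radical. Thus $(P_1 \oplus P)^*$ is a projective cover of $e_kJ$.
By \eqref{eq:covers}, we may therefore identify $P_1 \oplus P$ with $\Pin$.

For each arrow $a$ with $t(a) = k$, choose $\rho_a \in e_{s(a)}Ie_k$ representing
the image under $f_k$ of the generator $e_{s(a)}$ of the summand indexed by $a$.
Doing this for every $k$ defines a family $W$ with $\scR_k = f_k$ for all $k$.
By Lemma~\ref{lem:relations}, $W$ satisfies (h1), and
$$
\Coker(\scL_k^*) \cong e_kJ \cong \Coker(\scR_k^*).
$$
By (P2), the maps $\scL_k^*$ and $\scR_k^*$ are equivalent.
Hence so are $\scL_k$ and $\scR_k$, which is (h2).
\end{proof}

Theorems~\ref{thm:E}, \ref{thm:CY} and \ref{thm:Jac} together prove
Theorem~\ref{thm:main}.

\section*{Statement on AI usage}
This note, including its proofs, was written by an AI model.
The sources of borrowed ideas are listed in Remark~\ref{rem:credit}.

\begin{thebibliography}{GHLS26}

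\bibitem[A84]{A84}
M. Auslander,
\emph{Relations for Grothendieck groups of Artin algebras},
Proc. Amer. Math. Soc. 91 (1984), 336--340.

\bibitem[AR85]{AR85}
M. Auslander, I. Reiten,
\emph{Modules determined by their composition factors},
Illinois J. Math. 29 (1985), 280--301.

\bibitem[ARS97]{ARS97}
M. Auslander, I. Reiten, S. O. Smal{\o},
\emph{Representation theory of Artin algebras},
Cambridge Stud. Adv. Math. 36, Cambridge University Press, corrected reprint, 1997.

\bibitem[BP84]{BP84}
D. J. Benson, R. A. Parker,
\emph{The Green ring of a finite group},
J. Algebra 87 (1984), 290--331.

\bibitem[BHS26]{BHS26}
G. Bobi\'nski, C. Hartung, J. Schr\"oer,
\emph{$E$-symmetric algebras II},
arXiv:2611.13889.

\bibitem[BS25]{BS25}
G. Bobi\'nski, J. Schr\"oer,
\emph{Generically $\tau$-regular irreducible components of module varieties},
arXiv:2502.13709.

\bibitem[BS26]{BS26}
G. Bobi\'nski, J. Schr\"oer,
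\emph{$E$-symmetric algebras I},
arXiv:2610.17070.

\bibitem[BIRS11]{BIRS11}
A. B. Buan, O. Iyama, I. Reiten, D. Smith,
\emph{Mutation of cluster-tilting objects and potentials},
Amer. J. Math. 133 (2011), 835--887; arXiv:0804.3813.

\bibitem[B21]{B21}
R.-O. Buchweitz,
\emph{Maximal Cohen-Macaulay modules and Tate cohomology},
Math. Surveys Monogr. 262, American Mathematical Society, 2021.

\bibitem[DWZ10]{DWZ10}
H. Derksen, J. Weyman, A. Zelevinsky,
\emph{Quivers with potentials and their representations II: applications to
cluster algebras},
J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[GHLS26]{GHLS26}
C. Gei{\ss}, C. Hartung, D. Labardini-Fragoso, J. Schr\"oer,
\emph{Minimal presentations of finite-dimensional representations of
pseudocompact algebras},
arXiv:2610.18805.

\bibitem[H88]{H88}
D. Happel,
\emph{Triangulated categories in the representation theory of finite-dimensional
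algebras},
London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[L14]{L14}
S. Ladkani,
\emph{$2$-CY-tilted algebras that are not Jacobian},
arXiv:1403.6814.

\end{thebibliography}

\end{document}
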